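\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\let\phi=\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[Extension hypergraphs and sunflowers]{Bootstrap percolation of extension hypergraphs via sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $k$-graph. In each step of the $F$-process, a $k$-graph receives all missing edges that complete a copy of $F$. Write $M_F(n)$ for the largest number of steps this can take on $n$ vertices. Liu, Sch\"ulke, and Zhang recently proved that $M_F(n)$ is bounded independently of $n$ whenever $k\geq3$ and $F$ is the $k$-extension of a graph, that is, $F$ arises from a graph by adding $k-2$ new vertices to each edge.

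We give a short, self-contained proof of their theorem with an explicit constant. The point is that in a large enough sunflower of copies of $F$, the last copy appears at most two steps after the others.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is given by a finite vertex set $V(H)$ together with a family $E(H)$ of $k$-element subsets of $V(H)$, its edges. Let $F$ and $H$ be $k$-graphs. The \emph{$F$-bootstrap percolation process}, or \emph{$F$-process}, starting with $H$ is the increasing sequence $(H_m)_{m\geq0}$ of $k$-graphs on $V(H)$ in which $H_0=H$ and $H_{m+1}$ arises from $H_m$ by adding, simultaneously, every $k$-set whose addition to $H_m$ creates a new copy of $F$.

Such processes go back to the paper of Bollob\'as~\cite{B68} on weak saturation. He later asked how long they can last (see~\cite{BPRS17}). The \emph{running time} $\tau_F(H)$ is the least $m$ with $H_m=H_{m+1}$, and the question is to estimate
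\[
M_F(n)=\max\{\tau_F(H):\ |V(H)|=n\}\,.
\]

For graphs, the answer depends strongly on $F$. Bollob\'as, Przykucki, Riordan, and Sahasrabudhe~\cite{BPRS17} and Matzke~\cite{M15} found that $M_{K_4}(n)=n-3$, while Balogh, Kronenberg, Pokrovskiy, and Szab\'o~\cite{BKPS19} constructed $K_r$-processes of quadratic length for every $r\geq6$. At the other extreme, Fabian, Morris, and Szab\'o proved that the maximum running time is logarithmic for cycles~\cite{FMS23} and bounded for trees~\cite{FMS25}. Their survey~\cite{FMS26} describes many further results.

For $k\geq3$, every complete $k$-graph $F$ with more than $k$ vertices has $M_F(n)=\Theta(n^k)$. This is the combined work of Noel and Ranganathan~\cite{NR23}, Hartarsky and Lichev~\cite{HL24}, and Espuny D\'iaz, Janzer, Kronenberg, and Lada~\cite{EJKL24}. A general upper bound in terms of Tur\'an densities was obtained by Liu, Nie, Piga, and Sch\"ulke~\cite{LNPS26}.

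This note concerns a class of hypergraphs with fast processes. The \emph{$k$-extension} $F^{(k)}(G)$ of a graph $G$ is formed by adding $k-2$ \emph{new} vertices to every edge of $G$, where different edges receive disjoint sets of new vertices. Liu, Sch\"ulke, and Zhang~\cite[Theorem~1.1]{LSZ26} proved that for $k\geq3$ the function $M_{F^{(k)}(G)}(n)$ is bounded by a constant depending only on $k$ and $|V(G)|$. We give a simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $k\geq3$, let $G$ be a graph with $t$ vertices, and let $f=t+(k-2)|E(G)|$ be the number of vertices of $F^{(k)}(G)$. Then for every $n\in\mathbb N$,
\[
M_{F^{(k)}(G)}(n)<3(t+1)^{f+1}(f!)^2\,.
\]
\end{theorem}

Since $f\leq t+(k-2)\binom t2$, this gives a bound in terms of $k$ and $t$ alone. We make no effort to optimise it. Some dependence on $t$ is unavoidable, as stars show~\cite[Proposition~1.2]{LSZ26}.

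The proof in~\cite{LSZ26}, which is the only earlier one we know of, follows certain ``essential'' pairs and ``good'' vertices through the process. It uses a hierarchy of constants, two applications of Tur\'an's theorem, and an iteration in an auxiliary tournament, with much of the work caused by the case $k=3$. The proof below consists of the Erd\H{o}s--Rado sunflower argument and one explicit embedding of $F^{(k)}(G)$. It treats all $k\geq3$ and all $n$ in the same way.

The argument also applies to \emph{linear} hypergraphs, in which any two edges share at most one vertex.

\begin{proposition}\label{prop:linear}
Let $r\geq2$ and $k\geq2r-1$. Let $G$ be a linear $r$-graph with $t$ vertices, and form $F$ by adding $k-r$ new vertices to every edge of $G$, disjointly for different edges. Then $M_F(n)<3(t+1)^{f+1}(f!)^2$ for every $n\in\mathbb N$, where $f=|V(F)|$.
\end{proposition}

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. The small change needed for Proposition~\ref{prop:linear} is given in Section~\ref{sec:linear}.

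\subsection*{Overview of the proof}
Write $F=F^{(k)}(G)$. From every third step of a long process we take a copy of $F$ that has just been completed. Some $t+1$ of these copies form a sunflower (Lemma~\ref{lem:sunflower}). We then show that the last of them is present two steps after the other $t$ (Lemma~\ref{lem:key}), which is too early.

To see why, suppose that $k=3$ and that the copies are disjoint. Index the $t$ early copies by the vertices of $G$, and let $e$ be an edge of the last copy. We build a copy of $F$ around $e$ by taking each vertex $u$ of $G$ that is not represented in $e$ from the copy with index $u$. To join $u$ to a neighbour $v$, we use as third vertex the vertex that represents $v$ in the copy with index $u$. The resulting triple differs from an edge of that early copy only in its vertex of degree one, so it is present after one step. After a second step, $e$ is present too.

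Several ingredients come from earlier work. That a vertex of degree one can be relocated in a single step is used in~\cite{FMS25} and in~\cite[Observation~3.1]{LSZ26}. The device of letting a vertex that represents a vertex of $G$ in one copy serve as a new vertex in another occurs in~\cite[Lemmas~3.5 and~3.9]{LSZ26}. Choosing witnesses from different steps and applying an extremal theorem to them is also the starting point of~\cite{LNPS26}. Lemma~\ref{lem:sunflower} is a standard variant of the sunflower lemma~\cite{ER60}. Our contribution is Lemma~\ref{lem:key} and the reduction of the theorem to it.

\section{Notation}\label{sec:notation}

We write $[t]=\{1,\dots,t\}$. For a $k$-graph $F$ and an injection $\phi\colon V(F)\to V$, the copy of $F$ with edges $\phi(g)$, $g\in E(F)$, is denoted by $\phi(F)$.

A family $(\phi_i)_{i\in I}$ of injections from $X$ to $V$ is a \emph{sunflower} with \emph{kernel} $K\subseteq X$ if all the $\phi_i$ agree on $K$ and the sets $\phi_i(X\setminus K)$ are pairwise disjoint. Equivalently, for all $i,j\in I$ and $x,y\in X$,
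\begin{equation}\label{eq:sunflower}
\phi_i(x)=\phi_j(y)\quad\Longleftrightarrow\quad x=y\ \text{ and }\ (i=j\text{ or }x\in K)\,.
\end{equation}
Families are indexed, so they may contain the same map more than once.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $V(G)=[t]$ and $F=F^{(k)}(G)$, and let $(H_m)_{m\geq0}$ be the $F$-process starting with an arbitrary $k$-graph $H$ on a vertex set $V$. The following is a restatement of the rule of the process.

\begin{observation}\label{obs:rule}
If an injection $\phi\colon V(F)\to V$ maps all edges of $F$, with at most one exception, to edges of $H_m$, then $\phi(F)\subseteq H_{m+1}$.
\end{observation}

Sunflowers are found by the usual induction of Erd\H{o}s and Rado~\cite{ER60}, which we include for completeness.

\begin{lemma}\label{lem:sunflower}
Let $s\geq1$ and let $X$ be a set of size $f$. Among any $s^{f+1}(f!)^2$ injections from $X$ to $V$ there are $s$ that form a sunflower.
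\end{lemma}

\begin{proof}
We use induction on $f$, the case $f=0$ being trivial. For $f\geq1$, take a maximal subfamily with pairwise disjoint images. If it has at least $s$ members, we have a sunflower with empty kernel. Otherwise the union $Y$ of these images has fewer than $sf$ elements and meets the image of every map in the family. Since $|X\times Y|<sf^2$, there are $x\in X$ and $y\in Y$ such that at least $s^{f}((f-1)!)^2$ of the maps send $x$ to $y$. By induction, the restrictions of some $s$ of these maps to $X\setminus\{x\}$ form a sunflower, with kernel $K$ say. The maps themselves then form a sunflower with kernel $K\cup\{x\}$.
\end{proof}

The next lemma is the only place where the structure of $F$ is used.

\begin{lemma}\label{lem:key}
Suppose that the injections $\phi_0,\phi_1,\dots,\phi_t\colon V(F)\to V$ form a sunflower. If $\phi_1(F),\dots,\phi_t(F)\subseteq H_m$, then $\phi_0(F)\subseteq H_{m+2}$.
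\end{lemma}

\begin{proof}
Let $K$ be the kernel and fix $e\in E(F)$. We construct an injection $\psi\colon V(F)\to V$ that agrees with $\phi_0$ on $e$ and maps every other edge of $F$ to an edge of $H_{m+1}$. Observation~\ref{obs:rule} then gives $\phi_0(e)=\psi(e)\in E(H_{m+2})$, as required.

Each edge $g\neq e$ of $F$ contains two vertices of $G$, and they do not both lie in $e$. Call them $u_g$ and $v_g$, where $u_g\notin e$. As $k\geq3$, we can also choose a new vertex $p_g\in g$. For $x\in V(F)$ put
\[
\lambda(x)=
\begin{cases}
0&\text{if $x\in e$,}\\
x&\text{if $x\in[t]\setminus e$,}\\
u_g&\text{if $x$ is a new vertex of an edge $g\neq e$,}
\end{cases}
\]
and
\[
\psi(x)=
\begin{cases}
\phi_{u_g}(v_g)&\text{if $x=p_g$ for an edge $g\neq e$ with $v_g\notin K$,}\\
\phi_{\lambda(x)}(x)&\text{otherwise.}
\end{cases}
\]
Then $\psi$ agrees with $\phi_0$ on $e$. Since $\lambda(v_g)\in\{0,v_g\}$, we have
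\begin{equation}\label{eq:label}
\lambda(v_g)\neq u_g\qquad\text{for every edge }g\neq e\,.
\end{equation}

We first check that $\psi$ is injective. By~\eqref{eq:sunflower}, the vertices $\phi_{\lambda(x)}(x)$, $x\in V(F)$, are distinct. If $v_g\notin K$, then~\eqref{eq:sunflower} also shows that $\phi_{u_g}(v_g)=\phi_j(y)$ holds only for $(j,y)=(u_g,v_g)$. This pair determines $g$, and by~\eqref{eq:label} it is not of the form $(\lambda(x),x)$. Hence no value of $\psi$ is taken twice.

Now consider an edge $g\neq e$, and write $u,v,p$ for $u_g,v_g,p_g$. By definition, $\psi$ agrees with $\phi_u$ on $g\setminus\{v,p\}$. If $v\in K$, then it also agrees with $\phi_u$ on $v$ and $p$, so $\psi(g)=\phi_u(g)\in E(H_m)$. If $v\notin K$, then $\psi(p)=\phi_u(v)$, and thus
\[
\psi(g)=\phi_u(g\setminus\{p\})\cup\{\psi(v)\}\,.
\]
In this case $\psi(v)=\phi_{\lambda(v)}(v)$ lies outside the image of $\phi_u$, by~\eqref{eq:sunflower} and~\eqref{eq:label}. Changing the value of $\phi_u$ at $p$ to $\psi(v)$ therefore gives an injection that maps $g$ to $\psi(g)$. As $p$ lies in no other edge of $F$, this injection still maps all other edges to edges of $H_m$. Observation~\ref{obs:rule} yields $\psi(g)\in E(H_{m+1})$.
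\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $N=(t+1)^{f+1}(f!)^2$ and suppose that $\tau_F(H)\geq3N$. For each $i\in[N]$ we have $H_{3i}\neq H_{3i-1}$, so there is an injection $\phi_i\colon V(F)\to V$ with
\[
\phi_i(F)\subseteq H_{3i}\qquad\text{and}\qquad\phi_i(F)\not\subseteq H_{3i-1}\,.
\]
By Lemma~\ref{lem:sunflower}, some $t+1$ of these maps form a sunflower. Let $j$ be the largest of their indices. The other $t$ copies of $F$ lie in $H_{3j-3}$, so Lemma~\ref{lem:key} gives $\phi_j(F)\subseteq H_{3j-1}$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:linear}}\label{sec:linear}

It suffices to prove Lemma~\ref{lem:key} for this $F$. Let $V(G)=[t]$, let $K$ be the kernel, and fix $e\in E(F)$. For each edge $g\neq e$ choose $u_g\in(g\cap[t])\setminus e$, and define $\lambda$ as before. The set $B_g=(g\cap[t])\setminus(K\cup\{u_g\})$ has at most $r-1\leq k-r$ elements, so we can choose distinct new vertices $p_{g,v}\in g$ for $v\in B_g$. Put $\psi(p_{g,v})=\phi_{u_g}(v)$, and $\psi(x)=\phi_{\lambda(x)}(x)$ for all other $x\in V(F)$. Again $\psi$ agrees with $\phi_0$ on $e$.

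For $v\in B_g$ we have $v\notin K$ and $\lambda(v)\neq u_g$, and the pair $(u_g,v)$ determines $g$ because $G$ is linear. So $\psi$ is injective by the same argument as before. For an edge $g\neq e$, the vertices $\psi(v)$ with $v\in B_g$ are distinct and lie outside the image of $\phi_{u_g}$. Changing the value of $\phi_{u_g}$ at $p_{g,v}$ to $\psi(v)$, for all $v\in B_g$ at once, gives an injection that maps $g$ to $\psi(g)$ and all other edges of $F$ to edges of $H_m$. Observation~\ref{obs:rule} now gives $\psi(g)\in E(H_{m+1})$ for every $g\neq e$, and then $\phi_0(e)\in E(H_{m+2})$.\qed

\end{document}
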